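\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\tm}{T_{\max}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that regular graphs with many triangles are structured}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Van der Hoorn, Lippner and Mossel estimated the number of $d$-regular graphs on $n$ nodes that have at least a fixed fraction of the largest possible number of triangles. They also showed that in almost all of these graphs the triangles gather in cliques or near-cliques. We give a short, self-contained proof of their results.

We describe a graph by letting each node copy what it can from a single neighbor. This leads to one inequality, from which both the upper bound and the structure follow. It also removes an error term from the original estimate, so that the leading asymptotics are determined for all $d=o(n)$, and not only when $\log d=o(\log n)$.
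\end{abstract}

\section{Introduction}

A node of degree $d$ lies in at most $\binom d2$ triangles. A $d$-regular graph on $n$ nodes therefore has at most $\tm=\frac n3\binom d2$ triangles, with equality for disjoint unions of $(d+1)$-cliques. Write $\Gcal_d(n)$ for the set of $d$-regular graphs on $\{1,\dots,n\}$ and $T(G)$ for the number of triangles of $G$, and let
\[
\Gcal_{d,c}(n)=\{G\in\Gcal_d(n): T(G)\ge c\,\tm\}.
\]
How large is this set, and what does a typical element look like?

For fixed $d$, Collet and Eckmann~\cite{CE} bounded the ratio $\log|\Gcal_{d,c}(n)|/\log|\Gcal_d(n)|$ from both sides and conjectured that it converges. Van der Hoorn, Lippner and Mossel~\cite{HLM} proved that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{\log|\Gcal_{d,c}(n)|}{\log|\Gcal_d(n)|}=1-c\cdot\frac{d-1}{d+1},
\end{equation}
and that typically almost all triangles lie in $(d+1)$-cliques. They obtained similar results for growing $d$, which are sharp when $\log d=o(\log n)$.

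This note gives a simpler proof of these results, based on the following observation. Order the nodes, and let each node $v$ look at the first node $u$ of its closed neighborhood. The neighbors that $v$ shares with $u$ form a subset of a $d$-element set, so $d$ bits describe all the edges from $v$ to them. If the order is random, then $u$ is uniform among $d+1$ nodes, and an edge lying in $t$ triangles is described in this way with probability at least $t/(d+1)$. On average, then, at least $3T(G)/(d+1)$ edges come almost for free. This is exactly the saving in~\eqref{eq:limit}.

\subsection{Probabilistic context}

\subsubsection{Upper tails}

Counting $\Gcal_{d,c}(n)$ amounts to estimating the probability that a random $d$-regular graph has at least $c\,\tm$ triangles. Most work on upper tails concerns a count that exceeds its mean by a constant factor. For Erd\H{o}s--R\'enyi graphs see Harel, Mousset and Samotij~\cite{HMS}, and for random regular graphs see Bhattacharya and Dembo~\cite{BD}, Gunby~\cite{Gunby}, and Basak and Karmakar~\cite{BK}. Our event lies much further out, since $c\,\tm$ exceeds the mean by a factor of order $n/d$. We use none of these results.

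\subsubsection{Entropy and encodings}

An upper bound on $\log|\Gcal_{d,c}(n)|$, the entropy of the uniform distribution, is a statement that these graphs can be compressed. The proof in~\cite{HLM} exposes a configuration model edge by edge and records which edges close a triangle. It then relabels the nodes at random, and passes from the expected number of such edges to a count by means of Markov's inequality and the orbits of the symmetric group. The argument is run a second time to obtain the structure. The lower bound rests on the asymptotic enumeration of regular graphs.

We keep from~\cite{HLM} the use of a random order to make triangle edges cheap. The difference is that each node may use only one neighbor to close its triangles. This makes the half-edges and the record of closing edges unnecessary, and it lowers the price of the cheap edges from $O(\log d)$ bits each to $d$ bits per node. Convexity replaces the orbit argument, and the lower bound needs only perfect matchings. Section~\ref{sec:deterministic}, which is not used elsewhere, shows that even the random order can be dropped if one accepts the original error term.

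Copying from one reference list is a standard device in the compression of web graphs~\cite{AM,BV}. The first element of a set in a random order is Broder's min-hash~\cite{Broder}, which was applied to graph compression in~\cite{CKL}. Averaging an encoding over a random order is familiar from Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}.

\subsection{Results}

Throughout, $d\ge2$, $dn$ is even, $0\le c<1$, and logarithms are natural. We put
\[
r=\frac n{d+1},\qquad \alpha=1-c\cdot\frac{d-1}{d+1},
\]
and we assume that $r\ge 3/(1-c)$. For fixed $c$ and $d=o(n)$ this holds for all large $n$.

\subsubsection{Counting regular graphs with many triangles}

\begin{theorem}\label{thm:count}
We have
\[
e^{-3dn}\,r^{\alpha dn/2}\le|\Gcal_{d,c}(n)|\le e^{2dn}\,r^{\alpha dn/2}.
\]
Equivalently,
\[
-\frac6{\log r}\le\frac{\log|\Gcal_{d,c}(n)|}{\frac{dn}2\log\frac n{d+1}}-\left(1-c\cdot\frac{d-1}{d+1}\right)\le\frac4{\log r}.
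\]
\end{theorem}

This implies \cite[Theorem 1.1]{HLM}, whose upper bound has the additional term $c\log d/\log r$. The case $c=0$ estimates $|\Gcal_d(n)|$, so~\eqref{eq:limit} follows.

\subsubsection{Typical structure}

As in~\cite{HLM}, a node is \emph{bad} if it lies in a triangle but in no $(d+1)$-clique.

\begin{theorem}\label{thm:fixed}
Fix $d$ and $c$. With probability at least $1-e^{-dn}$, a uniformly random element of $\Gcal_{d,c}(n)$ has $O(n/\log n)$ bad nodes, and so has $O(n/\log n)$ triangles outside its $(d+1)$-cliques.
\end{theorem}

For growing $d$, cliques are replaced by the \emph{dense spots} of~\cite{HLM}. Given $\delta>0$, these are the nonempty sets of at most $d+1$ nodes that induce a subgraph of minimum degree at least $(1-4\delta)d$.

\begin{theorem}\label{thm:growing}
Let $(\log r)^{-1/3}\le\delta\le1/16$. With probability at least $1-e^{-dn}$, a uniformly random element of $\Gcal_{d,c}(n)$ has $(c+O(\delta))\,r$ pairwise disjoint dense spots that contain all but $O(\delta)\,\tm$ of its triangles. The implied constants are absolute.
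\end{theorem}

These two statements imply \cite[Theorems 1.2 and 1.3]{HLM}. Indeed, a \emph{pseudo-clique} is defined there as the union of a maximal family of pairwise intersecting dense spots, so every dense spot lies in one. The value of $\delta$ used there has order $(\log d/\log(n/d^2))^{1/4}$. Theorem~\ref{thm:growing} allows this value, and it allows $\delta\to0$ whenever $d=o(n)$.

\subsubsection{Larger cliques}

Let $\Gcal_{d,c,k}(n)$ consist of the graphs in $\Gcal_d(n)$ with at least $c\,\frac nk\binom d{k-1}$ copies of $K_k$.

\begin{theorem}\label{thm:cliques}
For $3\le k\le d+1$, Theorems~\ref{thm:count}, \ref{thm:fixed} and~\ref{thm:growing} also hold with $\Gcal_{d,c,k}(n)$ in place of $\Gcal_{d,c}(n)$.
\end{theorem}

\section{Proofs}

We write $N(v)$ for the neighborhood of $v$, and $N[v]=N(v)\cup\{v\}$. For an edge $e=vw$ of a $d$-regular graph, let $t_e$ be the number of triangles containing $e$, and let
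\[
s_e=d-1-t_e=|N[v]\setminus N[w]|=|N[w]\setminus N[v]|.
\]
Note that $\sum_e t_e=3T(G)$ and $\tm=r\binom{d+1}3$.

\subsection{The number of graphs}

For the lower bound we plant disjoint cliques, as in~\cite{CE,HLM}. To avoid enumerating regular graphs, we fill the remaining nodes with a lift of $K_{d+1}$ (see~\cite{AL}).

\begin{proof}[Proof of Theorem~\ref{thm:count} (Lower bound)]
Let $b=\lceil cr\rceil$ and $a=\lfloor r\rfloor-b-1$, so that $a\ge(1-c)r-3\ge0$. Fix disjoint sets of nodes $A_0,\dots,A_d$ of size $a$ and $B_0,\dots,B_d$ of size $b$. The number $m$ of nodes left over is at least $d+1$, and $dm$ is even because $dn$ and $d(d+1)$ are. So we can put a fixed $d$-regular graph on them, for example a circulant.

Join every two of the sets $A_i$ by a perfect matching. Join $B_0$ to each other $B_i$ by a perfect matching, and complete each of the $b$ resulting stars to a $(d+1)$-clique. The graph obtained is $d$-regular, has at least $b\binom{d+1}3\ge c\,\tm$ triangles, and determines the matchings. Since $j!\ge r^je^{-r}$ for all $j\ge0$, we have $b!\ge r^{cr}e^{-r}$ and $a!\ge r^{(1-c)r-3}e^{-r}\ge r^{(1-c)r}e^{-4r}$. Using $\binom{d+1}2r=dn/2$, we get
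\[
|\Gcal_{d,c}(n)|\ge(b!)^d\,(a!)^{\binom{d+1}2}\ge r^{cdr+(1-c)dn/2}\,e^{-dr-2dn}\ge r^{\alpha dn/2}\,e^{-3dn}.\qedhere
\]
\end{proof}

For the upper bound, let $\prec$ be a linear order on the nodes. The \emph{leader} of a node $v$ is the first node of $N[v]$. An edge $vw$ is \emph{copied} if the leader of $v$ or the leader of $w$ is a common neighbor of $v$ and $w$. Let $H_\prec(G)$ be the set of edges of $G$ that are not copied.

\begin{lemma}\label{lem:copy}
Given $\prec$ and $H$, at most $2^{dn}$ graphs $G\in\Gcal_d(n)$ have $H_\prec(G)=H$.
\end{lemma}

\begin{proof}
We rebuild $G$ from $H$ by visiting the nodes in order. Suppose that on reaching $u$ we know all edges at $u$ and at the earlier nodes. Then we know which $v\in N(u)$ have leader $u$: they are those that lie in no $N[x]$ with $x\prec u$. For each such $v$ we specify the subset $N(v)\cap N(u)$ of $N(u)$, in at most $2^d$ ways, and add the edges from $v$ to it.

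If $vw$ is copied, say because the leader $x$ of $v$ is a common neighbor, then $vw$ is added during the visit to $x$. Moreover $x$ precedes both $v$ and $w$, since both belong to $N[v]$. By induction, every edge is therefore known before either of its ends is visited, as we supposed. Each node has one leader, so at most $n$ subsets are specified in all.
\end{proof}

Now define
\[
D(G)=\sum_e t_es_e,\qquad W(G)=\frac{3T(G)}{d+1}+\frac{D(G)}{2d(d+1)}.
\]
The term involving $D(G)$ is needed only for the structure theorems.

\begin{lemma}\label{lem:mean}
If $G\in\Gcal_d(n)$ and $\prec$ is uniformly random, then $\e|H_\prec(G)|\le dn/2-W(G)$.
\end{lemma}

\begin{proof}
Let $e=vw$. The leader of $v$ is uniform in $N[v]$, so it is a common neighbor of $v$ and $w$ with probability $t_e/(d+1)$. The same holds for the leader of $w$. Both events occur exactly when the first of the $d+1+s_e\le2d$ nodes of $N[v]\cup N[w]$ is a common neighbor. Hence
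\[
\pr(e\text{ is copied})=\frac{2t_e}{d+1}-\frac{t_e}{d+1+s_e}\ge\frac{t_e}{d+1}+\frac{t_es_e}{2d(d+1)}.
\]
Summing over the $dn/2$ edges proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count} (Upper bound)]
Apply Lemma~\ref{lem:copy} and sum over all sets $H$ of pairs of nodes. For every order $\prec$ this gives
\[
\sum_{G\in\Gcal_d(n)}r^{-|H_\prec(G)|}\le2^{dn}\left(1+\frac1r\right)^{\binom n2}\le2^{dn}e^{(d+1)n/2}\le e^{2dn}.
\]
Average over $\prec$. By convexity and Lemma~\ref{lem:mean}, the average of $r^{-|H_\prec(G)|}$ is at least $r^{W(G)-dn/2}$. Therefore
\begin{equation}\label{eq:main}
\sum_{G\in\Gcal_d(n)}r^{W(G)}\le e^{2dn}\,r^{dn/2}.
\end{equation}
Every $G\in\Gcal_{d,c}(n)$ has $W(G)\ge3c\,\tm/(d+1)=(1-\alpha)dn/2$, and the bound follows.
\end{proof}

\subsection{The structure of a typical graph}

Since~\eqref{eq:main} matches the lower bound, $W(G)$ can rarely be much larger than the triangle constraint forces it to be.

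\begin{lemma}\label{lem:typical}
With probability at least $1-e^{-dn}$, a uniformly random $G\in\Gcal_{d,c}(n)$ satisfies
\begin{equation}\label{eq:typical}
D(G)\le\frac{12d^2(d+1)n}{\log r}\qquad\text{and}\qquad T(G)\le c\,\tm+\frac{2d(d+1)n}{\log r}.
\end{equation}
\end{lemma}

\begin{proof}
If $G\in\Gcal_{d,c}(n)$ violates either inequality, then $W(G)\ge(1-\alpha)dn/2+6dn/\log r$. By~\eqref{eq:main} there are at most $e^{-4dn}r^{\alpha dn/2}$ such graphs. By the lower bound of Theorem~\ref{thm:count}, this is at most $e^{-dn}|\Gcal_{d,c}(n)|$.
\end{proof}

It remains to see what~\eqref{eq:typical} says about an individual graph.

\subsubsection{Fixed degree}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If $v$ is bad, then the graph induced on $N(v)$ is neither empty nor complete. It therefore has a node $w$ that is neither isolated nor adjacent to all the others, which means that $t_{vw}s_{vw}\ge1$. So there are at most $2D(G)$ bad nodes, and this is $O(n/\log n)$ by Lemma~\ref{lem:typical}. Each $(d+1)$-clique is a component of $G$, so every triangle outside these cliques consists of bad nodes.
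\end{proof}

\subsubsection{Growing degree}

As in~\cite{HLM}, and in the spirit of Reed's decomposition of a graph into dense sets~\cite{Reed}, we group together adjacent nodes with almost equal neighborhoods.

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
By Lemma~\ref{lem:typical} we may assume~\eqref{eq:typical}. Thus $D(G)=O(\delta^3d^3n)$ and $T(G)=(c+O(\delta))\,\tm$.

Call an edge $e$ \emph{tight} if $s_e\le\delta d$, and \emph{loose} otherwise. Call a node a \emph{center} if at most $2\delta d$ of its edges are loose. For a center $u$, let $K_u$ consist of $u$ and the nodes joined to it by tight edges. Every $v\in K_u$ satisfies
\begin{equation}\label{eq:spot}
|N[v]\setminus K_u|\le|N[v]\setminus N[u]|+|N[u]\setminus K_u|\le3\delta d,
\end{equation}
so $K_u$ is a dense spot. Let $\Kcal$ be a maximal family of pairwise disjoint sets of the form $K_u$. A triangle that is contained in no member of $\Kcal$ is of one of three kinds.

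\begin{enumerate}
\item \emph{It meets a member of $\Kcal$.} Then one of its edges leaves that member. By~\eqref{eq:spot} there are at most $3\delta dn$ such edges, and hence at most $3\delta d^2n$ such triangles.

\item \emph{It meets no member of $\Kcal$, and it contains a center $u$.} By maximality, $K_u$ shares a node $v$ with some $K\in\Kcal$. Then
\[
|N[u]\setminus K|\le|N[u]\setminus N[v]|+|N[v]\setminus K|\le4\delta d.
\]
So at most $4\delta d^2$ such triangles contain $u$, and there are at most $4\delta d^2n$ in all.

\item \emph{It contains a node $u$ that is not a center.} Let $S_u$ be the sum of $t_e$ over the loose edges at $u$. If $uv$ is tight, then $v$ is adjacent to all but at most $\delta d$ of the other neighbors of $u$. So $uv$ forms a triangle with at least $\delta d$ loose edges at $u$. It follows that $u$ has at most $S_u/(\delta d)$ tight edges, and therefore lies in at most $\frac12(S_u+S_u/\delta)\le S_u/\delta$ triangles. Since $\sum_uS_u\le2D(G)/(\delta d)$, there are at most $2D(G)/(\delta^2d)=O(\delta d^2n)$ triangles of this kind.
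\end{enumerate}

As $\tm\ge d^2n/12$, the members of $\Kcal$ contain all but $O(\delta)\,\tm$ of the triangles. Together they thus contain $(c+O(\delta))\,r\binom{d+1}3$ triangles.

Finally, each $K\in\Kcal$ has at most $d+1$ nodes and minimum degree at least $(1-3\delta)d$. So each of its edges lies in at least $(1-6\delta)d-1\ge(1-12\delta)(d-1)$ triangles of $K$. The number of triangles in $K$ is then between $(1-3\delta)^2(1-12\delta)\binom{d+1}3$ and $\binom{d+1}3$, which gives $|\Kcal|=(c+O(\delta))\,r$.
\end{proof}

\subsection{Extension to $k$-cliques}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
We use the reduction from~\cite{HLM}. Note that $\frac nk\binom d{k-1}=r\binom{d+1}k$. A triangle lies in at most $\binom{d-2}{k-3}$ copies of $K_k$, so a graph in $\Gcal_{d,c,k}(n)$ has at least
\[
cr\binom{d+1}k\binom k3\Big/\binom{d-2}{k-3}=cr\binom{d+1}3=c\,\tm
\]
triangles. Thus $\Gcal_{d,c,k}(n)\subseteq\Gcal_{d,c}(n)$. On the other hand, the graphs built for the lower bound have at least $cr$ disjoint $(d+1)$-cliques, so they belong to $\Gcal_{d,c,k}(n)$. Both bounds of Theorem~\ref{thm:count} follow. The proof of Lemma~\ref{lem:typical} then applies unchanged, and the structure theorems were deduced from that lemma alone.
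\end{proof}

\subsection{A variant without randomness}\label{sec:deterministic}

The upper bound in its original form \cite[Theorem 1.1]{HLM} also follows from a purely extremal argument. We show that
\begin{equation}\label{eq:original}
|\Gcal_{d,c}(n)|\le e^{dn}\,r^{\alpha dn/2}\,d^{\,cdn/2}.
\end{equation}

Say that $H\subseteq E(G)$ \emph{generates} $G$ if the other edges of $G$ can be added to $H$ one at a time so that each closes a triangle. (This is the idea of Bollob\'as's weak saturation~\cite{Bol}.) For each $G\in\Gcal_d(n)$ fix a smallest generating set $H$, and let $g=dn/2-|H|$.

No set $N[v]$ spans more than $d$ edges of $H$. Otherwise we could replace those edges by the $d$ edges at $v$, which generate every edge inside $N[v]$, and obtain a smaller generating set. An edge $e$ lies inside exactly $t_e+2\le d+1$ of the sets $N[v]$, so $\sum_{e\in H}(t_e+2)\le dn$ and
\[
3T(G)+dn=\sum_{e\in H}(t_e+2)+\sum_{e\notin H}(t_e+2)\le dn+(d+1)g.
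\]
Hence $g\ge3T(G)/(d+1)$, which is at least $(1-\alpha)dn/2$ for $G\in\Gcal_{d,c}(n)$.

To recover $G$ from $H$, repeatedly take the lexicographically first untested pair at distance two in the current graph, ask whether it is an edge of $G$, and add it if so. Since $H$ generates $G$, the process ends with all of $G$. Each tested pair has a common neighbor in $G$, so there are at most $n\binom d2$ questions, and exactly $g$ answers are positive. Thus $G$ is determined by $H$ and a $g$-element subset of $\{1,\dots,n\binom d2\}$, and
\[
\sum_{G\in\Gcal_d(n)}r^{-dn/2}\left(\frac rd\right)^g=\sum_{G\in\Gcal_d(n)}r^{-|H|}d^{-g}\le\left(1+\frac1r\right)^{\binom n2}\left(1+\frac1d\right)^{n\binom d2}\le e^{dn}.
\]
For $r\ge d$ this gives~\eqref{eq:original}, because $1-\alpha\le c$. For $r<d$ we have $r^\alpha d^{\,c}\ge r$, so~\eqref{eq:original} follows from the trivial bound $|\Gcal_d(n)|\le r^{dn/2}(1+1/r)^{\binom n2}\le e^{dn}r^{dn/2}$.

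\end{document}
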